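\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\mk}{\Bbbk}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\vecc}{\mathbf{vec}}
\newcommand{\SG}{\mathsf{S}}
\newcommand{\Fr}{\mathtt{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\HH}{\mathrm{H}^0}
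\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tto}{\twoheadrightarrow}

\title[Determinants and tannakian categories]{Determinants and tannakian categories\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coulembier's internal characterisation of the representation categories of affine group schemes in positive characteristic. Each object is made free by inverting one determinant, and a chain of simple algebras then produces a fibre functor over the base field. No finiteness condition is imposed on the category.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bT$ be a tensor category over an algebraically closed field $\mk$, in the sense recalled in~\ref{DefTensor}. We assume neither that $\bT$ is finitely generated, nor that its objects have finite length. One would like to decide, from inside $\bT$, whether it is the category $\Rep G$ of finite dimensional representations of an affine group scheme. In characteristic zero, by work of Deligne \cite{De1,De2,De3}, this happens precisely when every object has a vanishing exterior power.

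In characteristic $p>0$ a second condition is required. It involves the Frobenius twist $\Fr_+^{(j)}X$, the image of the canonical morphism from the divided power $\Gamma^{p^j}X$ to the symmetric power $\Sym^{p^j}X$. Our purpose is to give a simple proof of the following result, which is \cite[Theorem~B]{Co}.

\begin{thmA}[Coulembier]\label{ThmMain}
A tensor category $\bT$ over an algebraically closed field $\mk$ of characteristic $p>0$ is tensor equivalent to $\Rep G$, for an affine group scheme $G$ over $\mk$, if and only if every $X\in\bT$ satisfies the two conditions:
\begin{enumerate}[(a)]
\item $\Lambda^nX=0$ for some $n\in\mN$;
\item for all $j,n\in\mN$, if $\Lambda^n\Fr_+^{(j)}X=0$ then $\Lambda^nX=0$.
\end{enumerate}
\end{thmA}

As in \cite[Theorem~6.1.1]{Co}, we also show that, over any field of characteristic $p$, these conditions characterise tannakian categories.

The proof in \cite{Co} has three stages. First, copies of the unit are split off from $X$ one at a time, over larger and larger algebras. This uses the additivity of the Frobenius twists, obtained from modular representation theory in abelian categories. Next, further algebras are adjoined in order to split all exact sequences, which gives a fibre functor over a large algebra. Finally, a fibre functor over $\mk$ is found by a variant of the argument in \cite{De3}. That stage starts from existence and uniqueness of fibre functors on finitely generated categories, and glues these functors using quotients of affine group schemes.

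We replace all three stages by two observations. The first concerns the determinant $\delta$ of the pairings between $d$ generic vectors and $d$ generic covectors of $X$. Since $p^j$-th powers commute with determinants, $\delta^{p^j}$ can be read as a morphism with image $\Lambda^d\Fr_+^{(j)}X$. For the appropriate $d$, condition~(b) therefore says that $\delta$ is not nilpotent, and inverting $\delta$ makes $X$ free in one step. The second observation gives the following theorem, valid in any characteristic.

\begin{thmA}\label{ThmFibre}
Let $\bT$ be a tensor category over a field $\mk$, in which every object becomes free over some non-zero finitely generated algebra. Then $\bT$ is tannakian. If $\mk$ is algebraically closed, $\bT$ is neutral.
\end{thmA}

To prove it, we adjoin these algebras one by one, passing to a simple quotient each time. Over a simple algebra, exact sequences of free modules split automatically, so we obtain a fibre functor over some field. For algebraically closed $\mk$, this functor itself shows that the field never grew beyond $\mk$. Apart from formal properties of tensor categories, we quote only two results: tannakian reconstruction from a given fibre functor over $\mk$, and a textbook proposition on finitely generated domains. They are stated in \ref{Recon} and \ref{AM}.

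Several of the ideas come from earlier work. Making objects free over algebras built from $\Sym X$ and $\Sym X^\vee$ is Deligne's method, see \cite[\S 7]{De1} and \cite[\S 2]{De2}. The case $d=1$ of Lemma~\ref{LemDet} is in \cite[\S 5.1]{Co}, and simple quotients are used in that paper too. The computation with the antisymmetriser in Lemma~\ref{LemFree} is standard, see for instance \cite[\S 3.2]{Sc}. The chain of simple algebras imitates the construction of Picard--Vessiot rings, and Proposition~\ref{PropConst} adapts the classical fact that these have no new constants, see \cite[Lemma~1.17]{PS}. A categorical form of that fact is due to Maurischat \cite{Ma}, whose Theorem~2.1 is close to our Lemma~\ref{LemComm}. What we believe to be new is the determinant argument for arbitrary $d$, and the use of a single chain to prove both existence and neutrality.

A much deeper characterisation, of the tensor categories which fibre over the Verlinde category, is proved in \cite{CEO}, and the neutrality theorem is extended to more general target categories in \cite[Appendix~B]{CS}. Uniqueness of fibre functors, which is not part of Theorem~\ref{ThmMain} and is not needed here, has an elementary proof in \cite{Wi}. We do not discuss the results of \cite{Co} on supergroups or on exactness of the Frobenius twist.

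Section~\ref{SecPrel} fixes notation and collects formal properties of simple algebras. The determinant is studied in Section~\ref{SecFree}. We prove Theorem~\ref{ThmFibre} in Section~\ref{SecFibre} and deduce Theorem~\ref{ThmMain} in Section~\ref{SecChar}.

\section{Preliminaries and notation}\label{SecPrel}

Throughout, $\mk$ is a field, $\bT$ is a tensor category over $\mk$ and $\mN=\{0,1,2,\ldots\}$.

\subsection{Tensor categories}

\subsubsection{}\label{DefTensor}
A {\bf tensor category} over $\mk$ is an essentially small $\mk$-linear abelian category with a $\mk$-bilinear symmetric monoidal structure, such that every object $X$ has a dual $X^\vee$ and $\End(\unit)=\mk$. The tensor product is then exact and $\unit$ is simple, see \cite[Propositions~1.16 and~1.17]{DM}.

The ind-completion $\Ind\bT$ is a Grothendieck category, in which the objects of $\bT$ are compact and $\unit$ is still simple. Its tensor product is exact and cocontinuous in each variable, see \cite[\S 7.5]{De1}. We write $\HH=\Hom(\unit,-)$. This functor commutes with filtered colimits.

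\subsubsection{Duality}\label{Names}
For $V,W\in\bT$, the coevaluation $\co_V:\unit\to V\otimes V^\vee$ gives a linear bijection
$$\Hom(V,W)\;\stackrel{\sim}{\to}\;\HH(W\otimes V^\vee),\qquad f\mapsto [f]:=(f\otimes\id)\circ\co_V.$$
We have $[g\circ f\circ h]=(g\otimes h^t)\circ[f]$, with $h^t$ the transpose of $h$. After reordering tensor factors, we also have $[f\otimes f']=[f]\otimes[f']$.

\subsubsection{Powers}\label{Powers}
The symmetric group $\SG_n$ acts on $X^{\otimes n}$ via the braiding. The invariants and coinvariants are denoted by
$$\iota:\Gamma^nX\hookrightarrow X^{\otimes n}\qquad\mbox{and}\qquad\pi:X^{\otimes n}\tto\Sym^nX.$$
As duality is exact, $\Sym^n(X^\vee)$ is the dual of $\Gamma^nX$, and its defining quotient map is $\iota^t$. The exterior power $\Lambda^nX$ is the image of the antisymmetriser
$$a^n_X:=\sum_{\sigma\in\SG_n}\sgn(\sigma)\,\sigma\;\in\;\End(X^{\otimes n}).$$
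If $\mk$ has characteristic $p>0$, then $\Fr^{(j)}_+X$ is the image of $\pi\circ\iota$ for $n=p^j$. These definitions agree with those in \cite{Co}.

\subsection{Algebras}

\subsubsection{}
By an {\bf algebra} we mean a commutative unital algebra $A$ in $\Ind\bT$. Its modules form an abelian symmetric monoidal category with tensor product $\otimes_A$. For a module $M$ we have $\HH(M)=\Hom_A(A,M)$, and $\HH(A)=\End_A(A)$ is an ordinary commutative $\mk$-algebra. If $A\not=0$, the unit $\unit\to A$ is a monomorphism, and hence so is $Y\to A\otimes Y$ for every $Y\in\Ind\bT$. In particular, the tensor product of two non-zero algebras is non-zero.

An algebra is {\bf finitely generated} if it is a quotient of $\Sym Y=\bigoplus_n\Sym^nY$ for some $Y\in\bT$. It is {\bf simple} if it is a simple module over itself. We say that $X\in\bT$ is {\bf free over $A$} if $A\otimes X\simeq A^{\oplus d}$ as $A$-modules, for some $d\in\mN$. In that case $X$ is also free over any algebra which receives a morphism from $A$.

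\begin{lemma}\label{LemSimple}
\begin{enumerate}[(i)]
\item Each non-zero algebra admits a simple quotient.
\item The colimit of a non-empty chain of simple algebras is simple.
\item If $A$ is simple, then $K=\HH(A)$ is a field. Moreover, for an $A$-module $M$, any $K$-linearly independent $m_1,\ldots,m_n\in\HH(M)$ define a monomorphism $A^{\oplus n}\to M$.
\end{enumerate}
\end{lemma}
\begin{proof}
An ideal is proper if and only if the unit does not factor through it. Since $\unit$ is compact, the union of a chain of proper ideals is proper, and (i) follows from Zorn's lemma.

In (ii), the transition morphisms between the algebras $A_\alpha$ have proper ideals as kernels, so they are monomorphisms and the colimit is the union of the $A_\alpha$. A non-zero ideal $I$ of the colimit is the union of the $I\cap A_\alpha$. One of these is a non-zero ideal of $A_\alpha$, so $I$ contains the unit.

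In (iii), $K$ is a field by Schur's lemma. A non-zero submodule of the semisimple module $A^{\oplus n}$ contains a copy of $A$. A non-zero kernel would thus give a non-zero element of $\Hom_A(A,A^{\oplus n})=K^n$ which is a linear relation between the $m_i$.
\end{proof}

\subsection{Fibre functors}

\subsubsection{}\label{DefFibre}
A {\bf fibre functor} over a field extension $K/\mk$ is an exact faithful $\mk$-linear symmetric monoidal functor $\omega:\bT\to\vecc_K$, to finite dimensional $K$-vector spaces. We call $\bT$ {\bf tannakian} if it has a fibre functor, and {\bf neutral} if it has one over $\mk$. Allowing $K$ to be any non-zero commutative $\mk$-algebra, as in \cite{Co,De1}, gives the same class of tannakian categories: the values of $\omega$ are then projective modules, so one can pass to a residue field.

A fibre functor extends to an exact cocontinuous symmetric monoidal functor from $\Ind\bT$ to all $K$-vector spaces. It sends an algebra $A$ to a commutative $K$-algebra $\omega(A)$, which is non-zero if $A$ is non-zero and finitely generated if $A$ is finitely generated. It also induces a morphism of $\mk$-algebras $\HH(A)\to\omega(A)$.

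\subsubsection{}\label{Recon}
The reconstruction theorem \cite[Theorem~2.11]{DM} states that a tensor category with a fibre functor over $\mk$ is tensor equivalent to $\Rep G$, for an affine group scheme $G$ over $\mk$.

\begin{lemma}\label{LemOmega}
If every object of $\bT$ is free over the simple algebra $A$, then $X\mapsto\HH(A\otimes X)$ is a fibre functor over $K=\HH(A)$.
\end{lemma}
\begin{proof}
The functor $A\otimes-$ from $\bT$ to $A$-modules is exact, faithful and symmetric monoidal. It takes values in the full subcategory of modules isomorphic to some $A^{\oplus d}$. Since $\End_A(A)=K$, the functor $\Hom_A(A,-)$ is a symmetric monoidal equivalence from this subcategory to $\vecc_K$. These modules are semisimple, so short exact sequences between them split, and the composite functor is exact.
\end{proof}

\section{Locally free objects}\label{SecFree}

We fix $X\in\bT$ and $d\in\mN$. The aim of this section is the following result.

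\subsection{The generic determinant}

\begin{thm}\label{ThmFree}
Let $\mk$ have characteristic $p>0$. If $\Lambda^{d+1}X=0$ and $\Lambda^d\Fr_+^{(j)}X\not=0$ for all $j\in\mN$, then $X$ is free over a non-zero finitely generated algebra.
\end{thm}

\subsubsection{}\label{DefDelta}
Consider the finitely generated algebra
$$R\;:=\;(\Sym X)^{\otimes d}\otimes(\Sym X^\vee)^{\otimes d}\;\simeq\;\Sym\big(X^{\oplus d}\oplus(X^\vee)^{\oplus d}\big).$$
For $1\le i,l\le d$, let $x_i:X\to R$ and $y_l:X^\vee\to R$ be the inclusions of the generators. We define $c_{il}\in\HH(R)$ as the composite
$$\unit\xrightarrow{\;\co_X\;}X\otimes X^\vee\xrightarrow{\;x_i\otimes y_l\;}R\otimes R\longrightarrow R,$$
and we set $\delta:=\det(c_{il})\in\HH(R)$. For $d=0$ this means $R=\unit$ and $\delta=1$.

\begin{lemma}\label{LemDet}
Let $\mk$ have characteristic $p>0$ and set $q=p^j$. Then $\delta^q\not=0$ if and only if $\Lambda^d\Fr_+^{(j)}X\not=0$.
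\end{lemma}
\begin{proof}
Set $E=\Gamma^qX$ and $S=\Sym^qX$, and let $\varphi=\pi\circ\iota:E\to S$. Recall that $\Sym^q(X^\vee)=E^\vee$. In the algebra $\Sym X\otimes\Sym X^\vee$, the $q$-th power of $\co_X=[\id_X]$ is, by \ref{Names} and \ref{Powers},
$$(\pi\otimes\iota^t)\circ[\id_{X^{\otimes q}}]\;=\;[\varphi]\;\in\;\HH(S\otimes E^\vee).$$
So $c_{il}^q$ is $[\varphi]$, placed in the $i$-th factor $\Sym X$ and the $l$-th factor $\Sym X^\vee$ of $R$.

For $\sigma\in\SG_d$, the product $\prod_ic_{i\sigma(i)}^q$ therefore lies in the direct summand $S^{\otimes d}\otimes(E^\vee)^{\otimes d}$ of $R$. It consists of $d$ copies of $[\varphi]$, joining the $i$-th factor $S$ with the $\sigma(i)$-th factor $E^\vee$. In other words, it equals $[\varphi^{\otimes d}\circ\sigma^{-1}]$, where $\sigma$ acts on $E^{\otimes d}$ by moving factor $i$ to position $\sigma(i)$. Since $\HH(R)$ is a commutative algebra over a field of characteristic $p$, we find
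$$\delta^q\;=\;\det(c_{il}^q)\;=\;\sum_{\sigma\in\SG_d}\sgn(\sigma)\,[\varphi^{\otimes d}\circ\sigma^{-1}]\;=\;[\varphi^{\otimes d}\circ a^d_E].$$
Now set $F=\Fr_+^{(j)}X$ and factor $\varphi$ as an epimorphism $\varepsilon:E\to F$ followed by a monomorphism $\mu:F\to S$. By naturality of the braiding,
$$\varphi^{\otimes d}\circ a^d_E\;=\;\mu^{\otimes d}\circ a^d_F\circ\varepsilon^{\otimes d}.$$
The tensor product is exact, so $\varepsilon^{\otimes d}$ is an epimorphism and $\mu^{\otimes d}$ is a monomorphism. Hence the image of this morphism is $\Lambda^dF$.
\end{proof}

\subsection{Inverting the determinant}
The next lemma holds in any characteristic.

\begin{lemma}\label{LemFree}
If $\delta$ is not nilpotent and $\Lambda^{d+1}X=0$, then $U:=R[\delta^{-1}]$ is a non-zero finitely generated algebra and $U\otimes X\simeq U^{\oplus d}$.
\end{lemma}
\begin{proof}
The algebra $U=R[s]/(s\delta-1)$ is finitely generated. As an $R$-module it is the colimit of $R\xrightarrow{\delta}R\xrightarrow{\delta}\cdots$, so $\HH(U)=\HH(R)[\delta^{-1}]\not=0$.

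Set $M=U\otimes X$. Let $v_i:M\to U$ be the $U$-linear extension of $x_i$, and let $u_l:U\to M$ be the $U$-linear extension of
$$\unit\xrightarrow{\;\co_X\;}X\otimes X^\vee\xrightarrow{\;\id\otimes y_l\;}X\otimes U\simeq M.$$
Then $v_i\circ u_l=c_{il}$, and the matrix $(c_{il})$ is invertible over $\HH(U)$. Hence $(u_l):U^{\oplus d}\to M$ is a split monomorphism, and $M\simeq U^{\oplus d}\oplus N$ for some module $N$.

Let $e_1,\ldots,e_{d+1}$ and $f_1,\ldots,f_{d+1}$ be the inclusions and projections of the summands $U,\ldots,U,N$. For $\sigma\in\SG_{d+1}$, and with tensor products over $U$, consider the endomorphism
$$(f_1\otimes\cdots\otimes f_{d+1})\circ\sigma\circ(e_1\otimes\cdots\otimes e_{d+1})$$
of $U\otimes_U\cdots\otimes_UU\otimes_UN=N$. It is the identity for $\sigma=1$. It is zero for $\sigma\not=1$, since $f_i\circ e_l=0$ for $i\not=l$. So $\id_N$ factors through the antisymmetriser on the $(d+1)$-st tensor power of $M$ over $U$. That antisymmetriser is $\id_U\otimes a_X^{d+1}=0$, and thus $N=0$.
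\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFree}]
By Lemma~\ref{LemDet} we have $\delta^{p^j}\not=0$ for all $j$, so Lemma~\ref{LemFree} applies.
\end{proof}

\section{Existence and neutrality of fibre functors}\label{SecFibre}

In this section the characteristic of $\mk$ is arbitrary.

\subsection{Invariants of simple algebras}

\begin{prop}\label{PropConst}
Assume that $\mk$ is algebraically closed and that $\bT$ is tannakian. Let $A$ be a simple algebra with $\HH(A)=\mk$ and let $U$ be a finitely generated algebra. Then every simple quotient $B$ of $A\otimes U$ satisfies $\HH(B)=\mk$.
\end{prop}

We will deduce this from a lemma on ordinary commutative rings.

\subsubsection{}\label{AM}
We use \cite[Proposition~5.23]{AM} in the following form. Let $P\subset Q$ be integral domains, with $Q$ finitely generated as a $P$-algebra. There is a non-zero $f\in P$ such that every homomorphism from $P$ to an algebraically closed field which does not kill $f$ extends to $Q$.

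\begin{lemma}\label{LemComm}
Let $\mk$ be infinite, let $C$ be a non-zero commutative $\mk$-algebra, and let $D$ be a finitely generated commutative $C$-algebra which contains the polynomial algebra $C[t]$. Then $t-\lambda$ is not invertible in $D$, for some $\lambda\in\mk$.
\end{lemma}
\begin{proof}
Take a minimal prime $\fp$ of $C$, so that $\fp[t]$ is a minimal prime of $C[t]$. The multiplicative subset $C[t]\setminus\fp[t]$ of $D$ does not contain $0$, so it is disjoint from some prime $\fq$ of $D$. By minimality, $\fq\cap C[t]=\fp[t]$.

Apply \ref{AM} to $(C/\fp)[t]\subset D/\fq$. The resulting non-zero polynomial $f$ has coefficients in a domain containing the infinite field $\mk$, so $f(\lambda)\not=0$ for some $\lambda\in\mk$. Evaluation at $\lambda$ therefore extends to a homomorphism from $D/\fq$ to an algebraic closure of the fraction field of $C/\fp$. This homomorphism kills $t-\lambda$.
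\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropConst}]
Suppose that the field $\HH(B)$ contains an element $b\notin\mk$. Then $b-\lambda$ is invertible for all $\lambda\in\mk$. As $\mk$ is algebraically closed, the powers of $b$ are linearly independent over $\mk=\HH(A)$. By Lemma~\ref{LemSimple}(iii), the morphisms
$$(1,b,\ldots,b^n):\;A^{\oplus(n+1)}\to B,\qquad n\in\mN,$$
are monomorphisms.

Take a fibre functor $\omega$ over any field $K$. Set $C=\omega(A)$ and $D=\omega(B)$, and let $t\in D$ be the image of $b$. Applying $\omega$ to the above monomorphisms shows that $C[t]\subset D$ is a polynomial algebra. Furthermore, $D$ is a quotient of $C\otimes_K\omega(U)$, so it is finitely generated over $C\not=0$. But $t-\lambda$ is invertible in $D$ for all $\lambda\in\mk$, contradicting Lemma~\ref{LemComm}.
\end{proof}

\subsection{A chain of simple algebras}

\begin{proof}[Proof of Theorem~\ref{ThmFibre}]
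Choose an ordinal $\kappa$ and objects $X_\alpha$, for $\alpha<\kappa$, which represent all isomorphism classes in $\bT$. Let $U_\alpha$ be a non-zero finitely generated algebra over which $X_\alpha$ is free. Using Lemma~\ref{LemSimple}(i) and (ii), we define a chain of simple algebras $(A_\alpha)_{\alpha\le\kappa}$ by transfinite recursion:
\begin{enumerate}[(1)]
\item $A_0=\unit$;
\item $A_{\alpha+1}$ is a simple quotient of the non-zero algebra $A_\alpha\otimes U_\alpha$;
\item $A_\beta=\varinjlim_{\alpha<\beta}A_\alpha$ if $\beta$ is a limit ordinal.
\end{enumerate}
Each $U_\alpha$ maps to $A_\kappa$, so every object of $\bT$ is free over $A_\kappa$. By Lemma~\ref{LemOmega}, we obtain a fibre functor over $K=\HH(A_\kappa)$. Hence $\bT$ is tannakian.

Now let $\mk$ be algebraically closed. We claim that $\HH(A_\alpha)=\mk$ for all $\alpha\le\kappa$. This is clear for $\alpha=0$. It passes from $\alpha$ to $\alpha+1$ by Proposition~\ref{PropConst}, which applies since we have just shown that $\bT$ is tannakian. It passes to limit ordinals since $\HH$ commutes with filtered colimits. Thus $K=\mk$.
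\end{proof}

\begin{rem}
This also recovers Deligne's result \cite{De3} that a tannakian category over an algebraically closed field of any characteristic is neutral. Indeed, take a fibre functor $\omega$ and $X\in\bT$, and set $d=\dim\omega(X)$. Then $\Lambda^{d+1}X=0$. The ring $\omega(R)$ is polynomial in the entries of two $d\times d$ matrices, and $\delta$ maps to the product of their determinants. So $\delta$ is not nilpotent, and Lemma~\ref{LemFree} verifies the hypothesis of Theorem~\ref{ThmFibre}.
\end{rem}

\section{The internal characterisation}\label{SecChar}

\subsection{Tannakian categories}
Let $\mk$ be any field of characteristic $p>0$.

\begin{thm}\label{ThmTann}
The following conditions on $\bT$ are equivalent.
\begin{enumerate}[(i)]
\item $\bT$ is tannakian.
\item Every object satisfies conditions (a) and (b) of Theorem~\ref{ThmMain}.
\item Every object is free over a non-zero finitely generated algebra.
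\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). A fibre functor commutes with $\Lambda^n$ and $\Fr_+^{(j)}$ and sends non-zero objects to non-zero objects. It thus suffices to check (a) and (b) for a $K$-vector space $V$ with basis $e_1,\ldots,e_r$. We have $\Lambda^nV=0$ if and only if $n>r$, so we only need to show that $\dim\Fr_+^{(j)}V=r$. Set $q=p^j$. The space $\Gamma^qV$ is spanned by the sums over the $\SG_q$-orbits of basis tensors. Such a sum maps to a monomial in $\Sym^qV$, multiplied by its coefficient in
$$(e_1+\cdots+e_r)^q=e_1^q+\cdots+e_r^q.$$
Hence $\Fr_+^{(j)}V$ has basis $e_1^q,\ldots,e_r^q$, which proves (ii).

Assume (ii) and take $X\in\bT$. By (a), and since $\Lambda^0X=\unit$, there is $d\in\mN$ with $\Lambda^dX\not=0$ and $\Lambda^{d+1}X=0$. By (b), we have $\Lambda^d\Fr_+^{(j)}X\not=0$ for all $j$. So Theorem~\ref{ThmFree} gives (iii).

Finally, (iii) implies (i) by Theorem~\ref{ThmFibre}.
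\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The category $\Rep G$ is tannakian, so its objects satisfy (a) and (b) by Theorem~\ref{ThmTann}. Conversely, if all objects of $\bT$ satisfy (a) and (b), then condition~\ref{ThmTann}(iii) holds. As $\mk$ is algebraically closed, Theorem~\ref{ThmFibre} provides a fibre functor over $\mk$, and $\bT\simeq\Rep G$ by \ref{Recon}.
\end{proof}

\end{document}
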